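\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1.}\;}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ccat}{C_{\mathrm{cat}}}
\newcommand{\Cam}{\widetilde{C}}
\newcommand{\lit}{\operatorname{lit}}
\newcommand{\var}{\operatorname{var}}

\title{Catalytic Comparator Circuits Have Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A catalytic circuit may borrow the values of arbitrary Boolean functions, provided that it returns them. Robere and Zuiddam introduced this model and showed that catalytic size lies between amortized size and ordinary size. For comparator circuits and a typical function of $n$ variables, the former is linear and the latter is exponential. We determine where catalytic size lies in this range.

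We show that \emph{every} Boolean function has a catalytic comparator circuit of size at most $4n$. In fact, the catalytic size of a function is within a factor $4$ of the number of variables on which it depends. Hence, catalysts save an exponential factor for almost all functions. We also determine the trade-off between the size $k$ and the number $w$ of borrowed wires: for almost all functions, the optimum satisfies $k(k+w)=2^n$ up to factors polynomial in $n$.

For ordinary comparator circuits, we show that $m$ copies of any function can be computed with $2nm+2^{O(n)}$ wires. Thus, singly exponentially many copies suffice for linear size per copy. The constant $2$ is optimal, and it gives the sharp form of Razborov's bound on submodular complexity measures.
\end{abstract}

\section{Introduction}

A comparator gate receives two bits and outputs their conjunction and their disjunction. Circuits of such gates cannot copy intermediate values, and they are a basic model of computation without fan-out. Their evaluation problem is equivalent to stable marriage and to lexicographically first maximal matching~\cite{MS92,CFL14}. Since values cannot be copied, the natural resource is the number of wires, that is, the number of input literals that the circuit uses up.

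By this measure, almost all functions of $n$ variables have size $2^{\Omega(n)}$. The picture changes when many copies of the same function are computed on the same input. A theorem of Razborov~\cite{Raz92}, combined with a duality theorem of Robere and Zuiddam~\cite{RZ21}, shows that the \emph{amortized} size of every function is $O(n)$.

Robere and Zuiddam~\cite{RZ21} introduced an intermediate notion. A \emph{catalytic} circuit receives, free of charge, additional wires that carry arbitrary functions of the input. It must output these functions again, together with a \emph{single} copy of the target function. They showed that
\[
  \text{amortized size}\;\le\;\text{catalytic size}\;\le\;\text{ordinary size}.
\]
They also showed that amortized size is the optimum of a linear program, and that catalytic size is the optimum of the corresponding integer program. Their work leaves open where the catalytic size of a general function lies. Is borrowing enough to make a hard function cheap, or does the saving require many copies? In this paper, we answer this question for comparator circuits.

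\myparagraph{Related Work}
Comparator circuits and their networks with feedback were studied by Mayr and Subramanian~\cite{MS92} and by Feder~\cite{Fed95}. G\'al and Robere~\cite{GR20} proved that a circuit with $s$ wires needs at most $\binom{s}{2}$ gates. They derived the first superlinear lower bound for an explicit function, namely $\Omega((n/\log n)^{3/2})$ for Element Distinctness. Average-case bounds appear in~\cite{CL23}. Exponential lower bounds are known for monotone comparator circuits~\cite{RPRC16}.

Razborov's proof~\cite{Raz92} averages over all $2^{2^n}$ Boolean functions. Potechin~\cite{Pot17} gave a constructive analogue for branching programs, with linear size per copy for $2^{2^n-1}$ copies, and asked whether fewer copies suffice. Robere and Zuiddam~\cite{RZ21} reduced the number of copies for functions of low degree. Their argument averages over the orbit of a function under negations of the variables. For arbitrary functions, Cook and Mertz obtained linear size per copy with $2^{2^{\varepsilon n}}$ copies~\cite{CM22}, and polynomial size per copy with $2^{O(n)}$ copies~\cite{CM24}. All of these constructions spread their cost over many outputs. To our knowledge, no polynomial bound was known for the catalytic size of a single arbitrary function.

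\myparagraph{Contribution}
In Section~\ref{sec:single}, we show that every function $f$ has a catalytic comparator circuit of size at most $4n$. The circuit outputs both $f$ and $\neg f$, and it borrows $O(n2^n)$ wires. A simple lower bound shows that the catalytic size and the amortized size of every function agree up to a factor $4$. In contrast, catalytic and ordinary size are exponentially far apart for almost all functions. By~\cite{GR20}, they are also polynomially far apart for Element Distinctness.

The construction rests on one observation. Sort the cube lexicographically by the key $(x_1,\dots,x_n,f(x))$. This order does not depend on $f$. After $n$ cyclic shifts of the key, $f$ is the leading entry, and the set $f^{-1}(1)$ is an initial segment. We show that each shift can be paid for with one copy of $x_i$ and one copy of $\neg x_i$, if the initial segments of the orders are available as catalysts.

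In Section~\ref{sec:many}, we turn to ordinary circuits. We show that $m$ copies of any function can be computed with $4nm+O(n^22^n)$ wires, and also with $2nm+O(n^28^n)$ wires. This answers the analogue of Potechin's question for comparator circuits. It also shows that the amortized size of almost every function is exactly $2n$.

Finally, in Section~\ref{sec:limited}, we limit the number $w$ of borrowed wires. We show that size $k$ is achievable for all functions with $k(k+w)=O(n^22^n)$, throughout the range from linear size to size about $2^{n/2}$. Almost all functions require $k(k+w)>2^n/(8n)$.

Two gaps remain. The worst-case catalytic size is between $2n$ and $4n$. The number of copies needed for linear size per copy is between $2^{n/2}$ and $2^n$, up to polynomial factors. As in~\cite{RZ21}, our circuits are non-uniform and comparator gates are not charged. We make no claim about branching programs.

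\section{Model and Preliminaries}\label{sec:pre}

Let $n\ge1$ and $U=\{0,1\}^n$. We identify a Boolean function $f$ with the set $F=f^{-1}(1)\subseteq U$, and we write $\ov F=U\setminus F$. The \emph{literals} are the sets $X_i=\{x: x_i=1\}$ and $\ov{X_i}$. The \emph{constants} are $\emptyset$ and $U$. Throughout, the functions that we want to compute are non-constant.

\myparagraph{Comparator Circuits}
A comparator circuit consists of a set of \emph{wires} and a sequence of \emph{gates}. Each wire initially carries a subset of $U$. A gate is an ordered pair of distinct wires. If they currently carry $A$ and $B$, the gate replaces these sets by $A\cap B$ and $A\cup B$. The inputs and the outputs of the circuit are the multisets of initial and final sets. The positions of the outputs are irrelevant.

A gate is \emph{trivial} if $A\subseteq B$ or $B\subseteq A$. Such a gate keeps or exchanges its two sets. We can delete it, renaming the two wires in the rest of the circuit if necessary. Every gate that meets a constant is trivial. Hence, a wire with a constant input can be removed, and the only effect is that one copy of this constant disappears from the outputs.

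\begin{definition}[Catalytic Circuit~\cite{RZ21}]
Let $\calF$ be a multiset of functions. A \emph{$(k,w)$-circuit for $\calF$} is a comparator circuit whose inputs are $k$ literals and $w$ arbitrary sets $K_1,\dots,K_w$, and whose outputs contain the multiset $\calF\uplus\{K_1,\dots,K_w\}$. The sets $K_j$ are the \emph{catalysts}, and $k$ is the \emph{size}.
\end{definition}

The \emph{catalytic size} $\Ccat(f)$ is the least $k$ such that $f$ has a $(k,w)$-circuit for some $w$. Let $C_m(f)$ be the least $k$ such that there is a $(k,0)$-circuit for $m$ copies of $f$. The \emph{ordinary size} is $C(f)=C_1(f)$. The \emph{amortized size} is $\Cam(f)=\lim_{m\to\infty}C_m(f)/m$; the limit exists by subadditivity.

\myparagraph{Moves}
Consider the free abelian group with one generator $[A]$ for each non-constant set $A\subseteq U$, and put $[\emptyset]=[U]=0$. Suppose a comparator circuit with $w$ wires has inputs $A_1,\dots,A_w$ and outputs $B_1,\dots,B_w$. We call $\sum_j[A_j]-\sum_j[B_j]$ a \emph{move of width $w$}. The inputs need not be literals.

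For group elements $a$ and $b$, we write $a\succeq_w b$ if $a-b$ is a move of width at most $w$. We may add the same element to both sides of such a relation. Running two circuits side by side shows that
\[
 a\succeq_w b \quad\text{and}\quad a'\succeq_{w'}b' \qquad\Longrightarrow\qquad a+a'\succeq_{w+w'}b+b'.
\]
In particular, relations can be chained, and their widths add up.

\begin{example}
Let $A$ and $B$ be any two sets. Apply one gate to $A,\ov B$ and one gate to $\ov A,B$. The two intersections are $A\setminus B$ and $B\setminus A$, and a third gate turns them into $\emptyset$ and $A\triangle B$. A fourth gate turns the two unions into $\ov{A\triangle B}$ and $U$. Thus,
\[
 [A]+[\ov A]+[B]+[\ov B]\;\succeq_4\;[A\triangle B]+[\ov{A\triangle B}].
\]
By induction, one copy of each of the $2n$ literals suffices for parity and its negation. We will show that two copies suffice for every function, once catalysts are allowed.\hfill$\blacksquare$
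\end{example}

The next lemma is the integer programming view of~\cite{RZ21}, with a count of the catalysts.

\begin{lemma}\label{lem:realize}
Let $L$ be a multiset of $k$ literals, and let $\calF$ be a multiset of non-constant functions. If $\sum_{A\in L}[A]\succeq_w\sum_{F\in\calF}[F]$, then $\calF$ has a $(k,w')$-circuit with $w'\le w$.
\end{lemma}
\begin{proof}
Take a circuit that defines the move, and remove its wires with constant inputs. Let $I$ be the multiset of its remaining inputs, and let $O$ be the multiset of its non-constant outputs. Equality in the free abelian group means that $L\uplus O=\calF\uplus I$. Add $k$ idle wires that carry $L$. The resulting circuit has inputs $L\uplus I$, and its outputs contain $\calF\uplus I$. We take $I$ as the catalysts.
\end{proof}

\myparagraph{Properties of Catalytic Circuits}
A catalytic circuit can be viewed as a network with feedback whose feedback wires have been cut open. Fix a $(k,w)$-circuit for $\calF$, and designate the wire on which each catalyst is returned. For $x\in U$ and $c\in\{0,1\}^w$, evaluate the circuit on bits, with the literals evaluated at $x$ and with $c$ in place of the catalysts. Let $\Phi_x(c)\in\{0,1\}^w$ be the values on the designated wires, and let $\Psi_x(c)\in\{0,1\}^k$ be the other outputs. By definition, $(K_1(x),\dots,K_w(x))$ is a fixed point of $\Phi_x$.

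The following argument from monotonicity and non-expansivity is standard for comparator networks~\cite{MS92,Fed95}. Cutting a feedback loop and applying non-expansivity is also used for clearing payments in~\cite{HVW24}.

\begin{proposition}\label{prop:fixed}
Consider a $(k,w)$-circuit for $\calF$.
\begin{enumerate}
\item[(a)] For each $x$, all fixed points of $\Phi_x$ have the same image under $\Psi_x$.
\item[(b)] For each $m\ge1$, there is a $(k(w+m),0)$-circuit for $m$ copies of $\calF$.
\end{enumerate}
\end{proposition}
\begin{proof}
A gate does not increase the Hamming distance between two assignments to the wires. Hence,
\[
 \|\Phi_x(c)-\Phi_x(c')\|_1+\|\Psi_x(c)-\Psi_x(c')\|_1\le\|c-c'\|_1 .
\]
If $c$ and $c'$ are fixed points, then the first term equals the right-hand side. This proves (a).

For (b), concatenate $w+m$ copies of the circuit. Each copy gets fresh literals and passes its designated wires to the next copy. The first copy receives zeros instead of the catalysts. Since $\Phi_x$ is monotone, the sequence $0,\Phi_x(0),\Phi_x^2(0),\dots$ is non-decreasing. It therefore reaches a fixed point after at most $w$ steps. By (a), each of the last $m$ copies outputs $\calF$. Finally, remove the $w$ wires with constant inputs.
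\end{proof}

In particular, we recover the inequality $\Cam(f)\le\Ccat(f)$ from~\cite{RZ21}.

We call a literal \emph{essential} for $f$ if there are points $z,z'\in U$ that differ only in the variable of this literal, such that both the literal and $f$ are $0$ at $z$ and $1$ at $z'$. Let $\lit(f)$ be the number of essential literals, and let $\var(f)$ be the number of variables on which $f$ depends. Then $\var(f)\le\lit(f)\le2\var(f)$.

\begin{proposition}\label{prop:lower}
Every $(k,w)$-circuit for $m$ copies of $f$ has $k\ge m\lit(f)$. In particular, $\Cam(f)\ge\lit(f)$.
\end{proposition}
\begin{proof}
Fix an essential literal and its points $z,z'$. Count the wires whose set contains $z'$ but not $z$. A gate cannot increase this number. The catalysts contribute equally to the inputs and the outputs, and the copies of $f$ contribute $m$ to the outputs. Among the literals, only the fixed one contributes. Hence, it occurs at least $m$ times among the $k$ input literals.
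\end{proof}

\section{Computing a Single Copy}\label{sec:single}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
For every non-constant $f:\{0,1\}^n\to\{0,1\}$, there is a $(4n,w)$-circuit for $\{f,\neg f\}$ with $w\le14n2^n$. Consequently,
\[
 \var(f)\;\le\;\lit(f)\;\le\;\Cam(f)\;\le\;\Ccat(f)\;\le\;4\var(f).
\]
\end{theorem}

The proof works with orders of a partition of $U$ into non-empty \emph{blocks}. For an order $\pi$ and a block $B$, let $P_\pi(B)$ be the union of the blocks that precede $B$. For any set $A\subseteq U$, define
\[
 \delta_\pi(A)=\sum_{B}\Bigl([\,P_\pi(B)\cup(A\cap B)\,]-[\,P_\pi(B)\,]\Bigr).
\]
This is a formal version of the greedy vector of a submodular function~\cite{Edm70}. We will use two immediate properties.
\begin{enumerate}
\item[(1)] If $A$ is a union of blocks, then $\delta_\pi(A)=\sum_{B\subseteq A}\delta_\pi(B)$.
\item[(2)] If $A$ is the union of an initial segment of $\pi$, then the sum telescopes to $\delta_\pi(A)=[A]$.
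\end{enumerate}
In particular, $\delta_\pi(U)=0$. Hence, $\delta_\pi(\ov A)=-\delta_\pi(A)$ whenever $A$ is a union of blocks.

The first lemma is the circuit form of the fact that greedy vectors lie in the base polytope.

\begin{lemma}[Sweep]\label{lem:sweep}
For every order $\pi$ of $N$ blocks and every set $A$, we have $[A]\succeq_{N+1}\delta_\pi(A)$.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_N$ be the blocks in order. Put $P_j=P_\pi(B_j)$ and $P_{N+1}=U$. Take $N$ wires that carry $P_1,\dots,P_N$, and one special wire that carries $A$. For $j=N,\dots,1$, apply a gate to the special wire and the wire of $P_j$, keeping the intersection on the special wire.

Before this gate, the special wire carries $A\cap P_{j+1}$. Afterwards, it carries $A\cap P_j$, and the other wire carries $P_j\cup(A\cap B_j)$. At the end, the special wire carries $\emptyset$. The resulting move is $[A]-\delta_\pi(A)$.
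\end{proof}

Next, we compare an order in which one part of $U$ comes first with an order in which the two parts are interleaved. The cost of the comparison does not depend on the set $F$ that we are tracking.

\begin{lemma}[Merge]\label{lem:merge}
Let $\pi$ and $\sigma$ be orders of the same $N$ blocks, and let $H$ be the union of an initial segment of $\pi$. Suppose that $\pi$ and $\sigma$ order the blocks inside $H$ in the same way, and likewise the blocks inside $\ov H$. Then every union of blocks $F$ satisfies
\[
 \delta_\pi(F)+[H]+\delta_\sigma(\ov H)\;\succeq_{2N}\;\delta_\sigma(F).
\]
\end{lemma}
\begin{proof}
Let $B$ be a block inside $H$. Then $P_\pi(B)\subseteq P_\sigma(B)$, and both sets are disjoint from $B$. A gate applied to $P_\pi(B)\cup B$ and $P_\sigma(B)$ therefore outputs $P_\pi(B)$ and $P_\sigma(B)\cup B$. This shows that $\delta_\pi(B)\succeq_2\delta_\sigma(B)$.

For a block $B$ inside $\ov H$, we have $P_\sigma(B)\subseteq P_\pi(B)$ instead. The same argument gives $\delta_\sigma(B)\succeq_2\delta_\pi(B)$.

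Sum the first relation over the blocks inside $F\cap H$, and the second over the blocks inside $\ov H\setminus F$. We obtain
\[
 \delta_\pi(F\cap H)+\delta_\sigma(\ov H\setminus F)\;\succeq_{2N}\;\delta_\sigma(F\cap H)+\delta_\pi(\ov H\setminus F).
\]
Now add $\delta_\pi(F\cap\ov H)+\delta_\sigma(F\cap\ov H)-\delta_\pi(\ov H)$ to both sides. By (1), the left-hand side becomes $\delta_\pi(F)+\delta_\sigma(\ov H)-\delta_\pi(\ov H)$, and the right-hand side becomes $\delta_\sigma(F)$. Finally, $-\delta_\pi(\ov H)=\delta_\pi(H)=[H]$ by (2).
\end{proof}

We now carry out the cyclic shifts. For Theorem~\ref{thm:main} we shift all $n$ variables, but in Section~\ref{sec:limited} we will shift only the first $p$. For $0\le p\le n$, a \emph{$p$-row} is a subcube obtained by fixing $x_1,\dots,x_p$. Let $\rho_p$ list the $p$-rows in decreasing lexicographic order of $(x_1,\dots,x_p)$.

\begin{lemma}[Rotation]\label{lem:rotate}
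For every $F\subseteq U$ and every $0\le p\le n$,
\[
 \delta_{\rho_p}(F)+\sum_{i=1}^p\bigl([X_i]+[\ov{X_i}]\bigr)\;\succeq_{7p2^p}\;[F].
\]
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of $F$. Partition $U$ according to the value of $(x_1,\dots,x_p,f(x))$. This gives $N\le2^{p+1}$ blocks. For $0\le i\le p$, let $\pi_i$ list the blocks in decreasing lexicographic order of the key
\[
 \bigl(x_{i+1},\dots,x_p,\;f(x),\;x_1,\dots,x_i\bigr).
\]
The order $\pi_0$ refines $\rho_p$, and within each row it lists the part inside $F$ first. Hence, $\delta_{\pi_0}(F)=\delta_{\rho_p}(F)$. In $\pi_p$, the set $F$ is an initial segment, so $\delta_{\pi_p}(F)=[F]$.

Consider $1\le i\le p$. The set $X_i$ is an initial segment of $\pi_{i-1}$. The keys of $\pi_{i-1}$ and $\pi_i$ differ only in the position of $x_i$. Thus, the two orders agree inside $X_i$ and inside $\ov{X_i}$. We apply Lemma~\ref{lem:merge} with $H=X_i$, and Lemma~\ref{lem:sweep} with $A=\ov{X_i}$ and the order $\pi_i$. Together they give
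\[
 \delta_{\pi_{i-1}}(F)+[X_i]+[\ov{X_i}]\;\succeq_{3N+1}\;\delta_{\pi_i}(F).
\]
Summing over $i$ proves the lemma, since $3N+1\le7\cdot2^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:rotate} with $p=n$ to both $F$ and $\ov F$. The $n$-rows are single points, so $F$ is a union of rows and $\delta_{\rho_n}(F)+\delta_{\rho_n}(\ov F)=0$. Adding the two relations gives
\[
 2\sum_{i=1}^n\bigl([X_i]+[\ov{X_i}]\bigr)\;\succeq_{14n2^n}\;[F]+[\ov F].
\]
Lemma~\ref{lem:realize} yields the circuit. Applying this construction to the variables on which $f$ depends shows that $\Ccat(f)\le4\var(f)$. The other inequalities follow from Propositions~\ref{prop:fixed} and~\ref{prop:lower}.
\end{proof}

\section{Computing Many Copies}\label{sec:many}

We now consider circuits without catalysts. Proposition~\ref{prop:fixed} removes the catalysts from Theorem~\ref{thm:main} at a cost that does not depend on the number of copies. With many copies we can also halve the leading constant. The idea is to average over negations of the variables, as in the orbit argument of~\cite{RZ21}. In our construction, this makes the sweeps cancel in pairs.

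\begin{theorem}\label{thm:many}
For every non-constant $f:\{0,1\}^n\to\{0,1\}$ and every $m\ge1$,
\[
 C_m(f)\;\le\;\min\bigl\{\,4nm+56n^22^n,\;\;2nm+9n^28^n\,\bigr\}.
\]
In particular, $\Cam(f)=2n$ whenever all literals are essential for $f$, which holds for almost all functions.
\end{theorem}
\begin{proof}
The first bound follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:fixed}(b).

For the second bound, let the blocks be the $2^n$ points of $U$. For $a\in\{0,1\}^n$ and $0\le i\le n$, let $\pi_i^a$ list the points in decreasing lexicographic order of the key
\[
 \bigl(x_{i+1}\oplus a_{i+1},\dots,x_n\oplus a_n,\;f(x),\;x_1,\dots,x_i\bigr).
\]
Note that $\pi_i^a$ does not depend on $a_1,\dots,a_i$, and that $\pi_0^a$ does not depend on $f$.

The literal $H_i^a=\{x:x_i\oplus a_i=1\}$ is an initial segment of $\pi_{i-1}^a$. The orders $\pi_{i-1}^a$ and $\pi_i^a$ agree inside this literal and inside its complement. By Lemma~\ref{lem:merge},
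\[
 \delta_{\pi_{i-1}^a}(F)+[H_i^a]+\delta_{\pi_i^a}\bigl(\ov{H_i^a}\bigr)\;\succeq_{2^{n+1}}\;\delta_{\pi_i^a}(F).
\]
Sum this relation over all $i$ and all $a$. Flipping $a_i$ complements $H_i^a$ and leaves $\pi_i^a$ unchanged. Hence, the third terms cancel in pairs. Since $F$ is an initial segment of $\pi_n^a$, we obtain
\[
 \sum_a\delta_{\pi_0^a}(F)+2^{n-1}\sum_{i=1}^n\bigl([X_i]+[\ov{X_i}]\bigr)\;\succeq_{2n4^n}\;2^n[F].
\]
Add the same relation for $\ov F$. The orders $\pi_0^a$ are the same for both sets, so their terms cancel, and
\begin{equation}\label{eq:sharp}
 2^n\sum_{i=1}^n\bigl([X_i]+[\ov{X_i}]\bigr)\;\succeq_{4n4^n}\;2^n\bigl([F]+[\ov F]\bigr).
\end{equation}
By Lemma~\ref{lem:realize}, there is a $(2n2^n,w)$-circuit for $2^n$ copies of $f$ with $w\le4n4^n$. Proposition~\ref{prop:fixed}(b) now gives
\[
 C_m(f)\le2n2^n\bigl(4n4^n+\lceil m/2^n\rceil\bigr)\le2nm+9n^28^n .
\]

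If all literals are essential, then Proposition~\ref{prop:lower} gives the matching bound $\Cam(f)\ge2n$. For a uniformly random function, a given literal fails to be essential with probability $(3/4)^{2^{n-1}}$. A union bound completes the proof.
\end{proof}

A function $\mu$ on the subsets of $U$ is \emph{submodular} if $\mu(A\cap B)+\mu(A\cup B)\le\mu(A)+\mu(B)$ for all $A,B$. It is a \emph{submodular complexity measure} if, in addition, it is non-negative and at most $1$ on every literal. Razborov~\cite{Raz92} proved that such measures are $O(n)$. We obtain the optimal constant.

\begin{corollary}
Let $\mu$ be submodular, and put $\lambda(A)=\mu(A)+\mu(\ov A)-\mu(\emptyset)-\mu(U)$. Then
\[
 \lambda(F)\le\sum_{i=1}^n\lambda(X_i)\qquad\text{for every }F\subseteq U .
\]
In particular, every submodular complexity measure is at most $2n$. This bound is attained for every $n\ge2$.
\end{corollary}
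\begin{proof}
Fix $z\in U$, and subtract $\mu(\emptyset)+(\mu(U)-\mu(\emptyset))\cdot\mathbf 1_{z\in A}$ from $\mu(A)$. This preserves submodularity and $\lambda$, and the new function vanishes on both constants. Its linear extension to our group is non-negative on every move. Applying it to~\eqref{eq:sharp} proves the inequality. For a submodular complexity measure, the inequality gives
\[
 \mu(F)\le2n-(n-1)\bigl(\mu(\emptyset)+\mu(U)\bigr)-\mu(\ov F)\le2n .
\]

For tightness, let $f$ be parity, for which all literals are essential. For each literal, choose points $z,z'$ that witness this. Let $\mu(A)$ be the number of the $2n$ chosen pairs with $z'\in A$ and $z\notin A$. This function is submodular, equals $1$ on every literal, and equals $2n$ on $F$.
\end{proof}

\section{Limiting the Number of Catalysts}\label{sec:limited}

The circuit of Theorem~\ref{thm:main} borrows exponentially many wires. In this section, we show that this is necessary, and we determine how the size grows when fewer wires are available.

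\subsection{Upper Bound}

\begin{theorem}\label{thm:tradeoff}
For every non-constant $f:\{0,1\}^n\to\{0,1\}$ and every integer $0\le t\le n/2$, there is a $(k,w)$-circuit for $f$ with $k\le4n2^t$ and $w\le14n2^{n-t}$.
\end{theorem}

We rotate only the first $n-2t$ variables. Inside each row, we use the following ordinary circuit for the remaining $2t$ variables.

\begin{lemma}\label{lem:grid}
Let $t\ge1$ and $r=2t2^t$. Let $L$ consist of $2^{t-1}$ copies of every literal of $2t$ variables. For every function $h$ of these variables, there is a comparator circuit with inputs $L$ whose outputs are $h$, $\neg h$, and $r/2-1$ copies of each constant.
\end{lemma}
\begin{proof}
Write the variables as $(u,v)$ with $u,v\in\{0,1\}^t$. For each $a\in\{0,1\}^t$, compute $S_a=\{u=a\}$ as a conjunction of $t$ literals. For each $b\in\{0,1\}^t$, compute $T_b=\{v\ne b\}$ as a disjunction of $t$ literals. This uses exactly the multiset $L$.

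For every pair with $h(a,b)=0$, apply a gate to the wires of $S_a$ and $T_b$, keeping the intersection on the first one. The first wire only loses points and the second only gains points. By induction, each of these gates moves exactly the point $(a,b)$ from the first wire to the second. Afterwards, the union of the sets $S_a$ is $h$, and we collect it on one wire.

On every input, exactly $r/2$ wires have value $1$, because gates preserve this number. The other $r-1$ wires therefore contain $r/2-h$ ones. Sorting them yields $\neg h$ and $r/2-1$ copies of each constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The case $t=0$ is Theorem~\ref{thm:main}. Let $t\ge1$, $p=n-2t$ and $\rho=\rho_p$. Take $L$ and $r$ from Lemma~\ref{lem:grid}, for the last $2t$ variables.

Fix a $p$-row $R$, and put $P=P_\rho(R)$. The map $\iota(A)=P\cup(A\cap R)$ commutes with intersections and unions. Consider the circuit of Lemma~\ref{lem:grid} for the restriction of $f$ to $R$, and apply $\iota$ to all of its sets. This gives
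\[
 \sum_{A\in L}[\iota(A)]\;\succeq_r\;[\iota(F)]+[\iota(\ov F)]+\Bigl(\frac r2-1\Bigr)\bigl([P]+[P\cup R]\bigr).
\]
Subtract $r[P]$ from both sides and sum over all rows. Since $\delta_\rho(U)=0$, we obtain
\[
 \sum_{A\in L}\delta_\rho(A)\;\succeq_{r2^p}\;\delta_\rho(F)+\delta_\rho(\ov F).
\]
Now add Lemma~\ref{lem:sweep} for each $A\in L$, and add Lemma~\ref{lem:rotate} for $F$ and for $\ov F$. The result is
\[
 \sum_{A\in L}[A]+2\sum_{i=1}^p\bigl([X_i]+[\ov{X_i}]\bigr)\;\succeq_w\;[F]+[\ov F],
 \qquad w=r2^p+r(2^p+1)+14p2^p .
\]
Since $r\le n2^t$ and $t\ge1$, the number of literals is $r+4p\le3n2^t$, and $w\le10n2^{n-t}$. Lemma~\ref{lem:realize} completes the proof.
\end{proof}

\subsection{Lower Bound}

The circuits of Theorem~\ref{thm:tradeoff} satisfy $k(k+w)=O(n^22^n)$. We show that this is optimal up to a factor $O(n^3)$. The proof adapts the gate bound of G\'al and Robere~\cite{GR20}. Because the catalysts are returned, only pairs of wires that involve a literal can pay for a gate.

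\begin{lemma}\label{lem:gates}
A $(k,w)$-circuit has at most $k(k+w)$ non-trivial gates.
\end{lemma}
\begin{proof}
Count the pairs of wires whose current sets are incomparable under inclusion. A trivial gate does not change this number. Consider a gate on incomparable sets $A$ and $B$, and let $D$ be the set on a third wire. If $D$ is comparable with both $A$ and $B$, then $D\subseteq A\cap B$ or $D\supseteq A\cup B$. In this case, $D$ is comparable with both outputs. If $D$ is comparable with one of $A$ and $B$, then it is comparable with at least one output. Moreover, the two outputs are comparable with each other. Hence, the gate decreases the count by at least one.

Let $q$ be the number of incomparable pairs among the catalysts. The count is at most $q+k(k+w)$ at the beginning and at least $q$ at the end.
\end{proof}

\begin{theorem}\label{thm:counting}
For all but a $o(1)$ fraction of the functions $f:\{0,1\}^n\to\{0,1\}$, every $(k,w)$-circuit for $f$ satisfies $k(k+w)>2^n/(8n)$.
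\end{theorem}
\begin{proof}
Consider a $(k,w)$-circuit for a non-constant function $f$. Put $s=k+w$, and suppose that $ks\le2^n/(8n)$. By Proposition~\ref{prop:lower}, we have $k\ge1$, and hence $s<2^n$. Delete all trivial gates. The result is still a $(k,w)$-circuit for $f$, and by Lemma~\ref{lem:gates} it has at most $ks$ gates.

Record the $k$ literals, the sequence of gates, and the wires on which $f$ and the catalysts are output. We do not record the catalysts themselves. The record determines the maps $\Phi_x$ and $\Psi_x$ for all $x$. By Proposition~\ref{prop:fixed}(a), it therefore determines $f$. For fixed $k$ and $s$, the number of records is at most
\[
 (2n)^k\,(s^2+1)^{ks}\,s^s\;\le\;2^{nk+2nks+ns}\;\le\;2^{4nks}\;\le\;2^{2^{n-1}} .
\]
There are at most $4^n$ choices for $k$ and $s$, whereas there are $2^{2^n}$ functions.
\end{proof}

\begin{corollary}
For almost all functions $f$ of $n$ variables,
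\[
 2n=\Cam(f)\le\Ccat(f)\le4n,\qquad\text{whereas}\qquad C(f)>\frac{2^{n/2}}{\sqrt{8n}} .
\]
For these functions, catalytic size $O(n)$ requires $\Omega(2^n/n^2)$ catalysts, and $C_m(f)=O(nm)$ requires $m=\Omega(2^{n/2}/n^{3/2})$.
\end{corollary}
\begin{proof}
The first chain follows from Theorems~\ref{thm:main} and~\ref{thm:many}. Theorem~\ref{thm:counting} with $w=0$ gives the bound on $C(f)$, and with $k=O(n)$ it gives the bound on the catalysts. The last claim follows from $C_m(f)\ge C(f)$.
\end{proof}

\end{document}
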